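# Polynomial-Time Online Conformal Prediction in High Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study online conformal prediction of an arbitrary sequence of points in $\mathbb{R}^d$. Each day a predictor commits to a set and then sees a point. It should miss few points, and its sets should be competitive in volume with the smallest Euclidean ball that contains all but $L$ of the points in hindsight. Srinivas (2025) determined the optimal tradeoff between volume and mistakes for $d=1$. In high dimensions, the natural extensions either take exponential time or lose a factor exponential in $d$ in volume.

Our main result is a deterministic polynomial-time predictor that, for any volume ratio $\mu\ge 2$ and minimum radius $r$, makes
$$O\left(\Big(1+\frac{d\log(1/r)}{\log\mu}\Big)(L+d^3)\right)$$
mistakes. When $L\ge d^3$, this matches up to a constant a lower bound that holds regardless of running time. If the radius is known, the predictor pays only a constant number of mistakes per outlier, and it can follow a moving center. The predictor plays ellipsoids. We show that no deterministic polynomial-time predictor that plays balls has the same guarantee unless $\mathrm P=\mathrm{NP}$.

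## 1 Introduction

We consider the problem of predicting a region that will contain the next point of a sequence, without statistical assumptions on the sequence. Classical conformal prediction does this for exchangeable data (Vovk et al., 2005). Online methods, beginning with Gibbs and Candès (2021), drop exchangeability and control the fraction of missed points over time. Coverage alone is easy to achieve by predicting all of space, so a useful predictor must also keep its sets small.

We use the model of Srinivas (2025), with Euclidean balls in place of intervals. Write $B(c,R)$ for the closed ball with center $c$ and radius $R$, and $V(R)$ for its volume.

> **Online conformal prediction competitive with balls.** The predictor is given a horizon $T$, a budget of $L=\lfloor\alpha T\rfloor$ outliers, a minimum radius $r\in(0,1)$, and a ratio $\mu>1$. On day $t$ it plays a set $S_t\subseteq\mathbb{R}^d$ and then sees $y_t\in B(0,1)$. Day $t$ is a *mistake* if $y_t\notin S_t$. Let $R^\star$ be the smallest radius of a ball containing all but at most $L$ of $y_1,\dots,y_T$, and put
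> $$\mathrm{OPT}=V(\max\{R^\star,r\}).$$
> The predictor is *$\mu$-competitive* if $\operatorname{vol}(S_t)\le\mu\cdot\mathrm{OPT}$ on every day of every sequence. Subject to this, it should make few mistakes.

A predictor is *proper* if it plays only balls. We write
$$\Lambda=\frac{d\log(1/r)}{\log\mu}$$
for the number of factors of $\mu$ between the volumes $V(r)$ and $V(1)$.

**The one-dimensional problem.** For intervals and $\mu>3$, Srinivas (2025) gives a predictor with $O(\Lambda(L+1))$ mistakes, together with an essentially matching lower bound. The predictor repeatedly finds a shortest interval that explains the past up to $L$ outliers, and dilates it by a constant factor.

**The difficulty in high dimensions.** Both steps break down when $d$ is large. Dilating by a constant multiplies the volume by $2^{\Theta(d)}$, so a constant volume ratio allows only a $1+O(1/d)$ dilation. Finding the smallest ball with outliers to this accuracy is NP-hard (Gao et al., 2025). One can instead run weighted majority over a net of centers, but the net has exponential size. The question we answer is whether the optimal tradeoff can be reached in polynomial time in high dimensions.

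### 1.1 Our Results

Our main result attains the tradeoff for every volume ratio $\mu\ge2$.

**Theorem 1.1 (Competing with the best ball in hindsight).** *For every $\mu\ge2$ there is a deterministic polynomial-time $\mu$-competitive predictor that plays ellipsoids and makes*
$$O\big((1+\Lambda)(L+d^3)\big)$$
*mistakes on every sequence. The implied constant is absolute.*

Since the predictor is deterministic, the points may be chosen adaptively after seeing each set. The next theorem shows that the leading term cannot be improved, even with randomness, arbitrary sets and unlimited time.

**Theorem 1.2 (Lower bound).** *Suppose a randomized predictor satisfies $\mathbb{E}[\max_t\operatorname{vol}(S_t)]\le\mu\cdot\mathrm{OPT}$ on every fixed sequence. Then on some fixed sequence its expected number of mistakes is at least*
$$\frac12\min\left\{T,\ (L+1)\left\lfloor\frac{d\log(1/r)}{\log(2\mu)}\right\rfloor\right\}.$$

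For $\mu\ge2$, $\Lambda\ge4$ and $L\ge d^3$, the optimal number of mistakes is therefore $\Theta(\min\{T,\Lambda L\})$, and it is attained in polynomial time.

**Known radius and moving centers.** The factor $\Lambda$ is the cost of searching for the radius. At a given radius, each outlier costs a number of mistakes that does not depend on the dimension.

**Theorem 1.3 (Known radius).** *Let $R>0$, $\theta\in(0,1)$, $\varepsilon\in(0,1/20]$ and $m_0\in\mathbb{R}^d$. There is a deterministic polynomial-time predictor that plays ellipsoids of volume at most*
$$\frac{V(R)}{\sqrt{(1-\theta)(1-\varepsilon)}}$$
*and has the following guarantee. For any points $y_1,\dots,y_T$ and any centers $c_1,\dots,c_T$ in $\mathbb{R}^d$, let*
$$L=\#\{t:\|y_t-c_t\|>R\},\qquad Q=R+\|c_1-m_0\|+\sum_{t<T}\|c_{t+1}-c_t\|.$$
*Then the number of mistakes is at most*
$$(1+25\varepsilon)\Big(1+\frac1\theta\Big)L+\frac{4d^3}{\varepsilon^{11/2}}\cdot\frac QR.$$
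*The predictor does not need to know $T$, $L$ or $Q$.*

Thus at any volume ratio $\mu>1$, the cost per outlier can be brought arbitrarily close to $2+1/(\mu^2-1)$.

We do not determine the best additive term, so our bounds need not be tight when $L\ll d^3$. We also leave open the optimal tradeoff as $\mu\to1$.

### 1.2 Proper Prediction: A Separation Result

The ellipsoids in Theorem 1.1 cannot be replaced by balls.

**Theorem 1.4 (NP-hardness of proper prediction).** *Fix $\mu\ge2$, $C\ge1$ and a polynomial $p$ with nonnegative coefficients. Unless $\mathrm P=\mathrm{NP}$, no deterministic polynomial-time proper $\mu$-competitive predictor makes at most $C(1+\Lambda)(L+p(d))$ mistakes on every sequence.*

### 1.3 Prior and Related Algorithmic Approaches

**Online conformal prediction.** Much of this literature tunes a threshold on a given score and studies long-run coverage (Gibbs and Candès, 2021; Liu et al., 2026). Gui et al. (2026) study the cost of enforcing such coverage. The closest work to ours is Srinivas (2025). We take from it the model, the geometric search over scales, and the nested-scales argument behind Theorem 1.2. To our knowledge, no earlier polynomial-time predictor achieves a dimension-free volume ratio with $O(\Lambda L)+\mathrm{poly}(d,\Lambda)$ mistakes.

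**Offline confidence sets.** For i.i.d. samples and constant slack in coverage, coreset methods find a ball within a factor $\exp(\widetilde O(d/\log d))$ of the optimal volume (Bădoiu et al., 2002). Gao et al. (2025) reduce the factor to $\exp(d^{1/2+o(1)})$ by outputting an ellipsoid. Their technique is to stretch the ball along the directions of high variance, so that a mean can stand in for the center. Our predictor also relies on such stretching. Their guarantee concerns a fixed distribution and gives no mistake bound for adversarial sequences.

**Online learning and robust statistics.** Our updates are projected gradient steps, analyzed against a moving comparator as in Zinkevich (2003). Tracking a high-variance direction with a matrix of bounded trace goes back to Warmuth and Kuzmin (2006), and it is used for robust mean estimation by Dong et al. (2019). Dividing each point by a quadratic form is in the spirit of Tyler (1987). The exponential-time approach mentioned above is weighted majority (Littlestone and Warmuth, 1994).

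## 2 Technical Overview

Fix the radius $R$ and an unknown center $c$. Call $y$ an *inlier* if $\|y-c\|\le R$. Our predictor maintains a center $m$ and a matrix $W$ in
$$\mathcal W=\{W\succeq0:\operatorname{tr}W\le1\}.$$
With $\beta=\varepsilon/d$, it plays
$$E(m,W)=\big\{y:\ (1-\beta)\,(y-m)^\top(I-\theta W)(y-m)\le R^2\big\}.\tag{1}$$
This ellipsoid contains $B(m,R)$. It is stretched where $W$ is large, and the trace bound keeps its volume within a constant factor of $V(R)$.

For a missed point $y$, define
$$u=y-m,\qquad D=\beta\|u\|^2+(1-\beta)\theta\,u^\top Wu,\qquad g=\frac{u}{\sqrt D}.\tag{2}$$
The number $D$ is the extra room that the ellipsoid gave to $y$, since $y\notin E(m,W)$ exactly when $\|u\|^2-D>R^2$.

Our main observation is that, after division by $\sqrt D$, every missed inlier has margin nearly $1$ in the direction of the true center. The margin does not depend on the dimension or on the distance from $m$ to $c$. To avoid dividing by zero when $m=c$, we use a smoothed norm and its gradient:
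$$s=R\sqrt{\varepsilon\beta},\qquad n(\delta)=\sqrt{\|\delta\|^2+s^2},\qquad v(\delta)=\frac{\delta}{n(\delta)}.$$

**Lemma 2.1 (Missed inliers have large margin).** *Let $W\in\mathcal W$ and $y\notin E(m,W)$. Then*
$$\|g\|^2\le\frac1\beta,\qquad g^\top Wg\le\nu:=\frac1{(1-\beta)\theta}.$$
*If in addition $\|y-c\|\le R$, then $\langle g,v(c-m)\rangle\ge1-\varepsilon$.*

*Proof.* Since $y$ is missed, $\|u\|>R$, and so $D\ge\beta R^2=s^2/\varepsilon>0$. The first two bounds hold because $D$ is at least each of its two summands.

Let $\delta=c-m$ and suppose $\|u-\delta\|\le R$. Then $\|u-\delta\|^2<\|u\|^2-D$. Expanding and applying the AM–GM inequality,
$$2\langle u,\delta\rangle>D+\|\delta\|^2=(D-s^2)+n(\delta)^2\ge2\,n(\delta)\sqrt{D-s^2}.$$
Dividing by $2n(\delta)\sqrt D$ gives
$$\langle g,v(\delta)\rangle>\sqrt{1-s^2/D}\ge\sqrt{1-\varepsilon}\ge1-\varepsilon.\qquad\square$$

### 2.1 From Margin to a Mistake Bound

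Let $x_i$ be the margin $\langle g,v(c-m)\rangle$ at the $i$-th mistake. We control its first two moments, although we never observe it.

1. After each mistake we move $m$ a little along $g$. This decreases $n(c-m)$ at rate about $x_i$. The distance cannot become negative, so the average of the $x_i$ is at most about $0$.
2. After each mistake we move $W$ a little along $gg^\top$. In the long run $W$ collects as much of the second moment of $g$ as any slowly changing direction does. Since $g^\top Wg\le\nu$ at every mistake, the average of the $x_i^2$ is at most about $\nu\approx1/\theta$.

The first step alone is insufficient. An outlier can have $x_i$ of order $-\sqrt d$, which cancels the progress from about $\sqrt d$ inliers. The second step prevents this from happening often. By the one-sided Chebyshev inequality, at most about a $\nu/(1+\nu)$ fraction of the mistakes can have margin near $1$. The others must be outliers, so there are at most about $(1+\nu)L$ mistakes.

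The direction $v(c-m)$ changes as $m$ moves. We therefore move $m$ much more slowly than $W$, which is the source of the additive term $d^3$.

### 2.2 Reducing Unknown Radius to Known Radius

We run the known-radius predictor with geometrically increasing radii, and advance whenever it exceeds its mistake bound. Each run starts from a point within $3R^\star$ of the optimal center, computed from the first $2L+1$ days. The first run whose radius is large enough never exceeds its bound, so the radius never overshoots by more than one step.

## 3 Prediction with a Known Radius

The algorithm tolerates rounding errors in both updates. Matrix distances and projections below are in the Frobenius norm.

> **Algorithm** Track_Ellipsoid
>
> **Input:** radius $R$, parameters $\theta,\varepsilon$, initial center $m_0$.
>
> 1. Set $\beta=\varepsilon/d$, $\lambda=\varepsilon\beta^2$, $\eta=\varepsilon^{11/2}R/d^3$, $m=m_0$ and $W=0$.
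> 2. Each day, play $E(m,W)$. If the point is covered, do nothing. Otherwise compute $g$ from (2), and then:
>    - (a) replace $m$ by a point within distance $\varepsilon\eta$ of $m+\eta g$;
>    - (b) replace $W$ by a matrix in $\mathcal W$ within distance $\varepsilon\lambda$ of the projection of $W+\lambda gg^\top$ onto $\mathcal W$.

To project onto $\mathcal W$, replace each eigenvalue $w_j$ by $\max\{w_j-\tau,0\}$, where $\tau\ge0$ is the smallest value that makes the trace at most $1$. A mistake thus costs one square root and one eigendecomposition, both computed approximately. The state can be kept rational with polynomially many bits. For $W$, mix in a small multiple of the interior point $I/(2d)$ before rounding.

**Lemma 3.1 (Volume).** *For every $W\in\mathcal W$,*
$$\operatorname{vol}E(m,W)\le\frac{V(R)}{\sqrt{(1-\theta)(1-\varepsilon)}}.$$

*Proof.* The volume equals $V(R)/\sqrt{\det A}$, where $A=(1-\beta)(I-\theta W)$. If $w_1,\dots,w_d$ are the eigenvalues of $W$, then
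$$\det A=(1-\beta)^d\prod_j(1-\theta w_j)\ge(1-d\beta)\Big(1-\theta\sum_jw_j\Big)\ge(1-\varepsilon)(1-\theta).\qquad\square$$

Number the mistakes $i=1,\dots,M$, and assume $M\ge1$. Let $m_i,W_i,g_i$ be the values used at mistake $i$, and let $m_{M+1},W_{M+1}$ be the state after the last update. Let $\bar c_i$ be the comparison center on the day of mistake $i$, with $\bar c_{M+1}=\bar c_M$. Put
$$\delta_i=\bar c_i-m_i,\qquad v_i=v(\delta_i),\qquad x_i=\langle g_i,v_i\rangle,\qquad p_i=\|\bar c_{i+1}-\bar c_i\|.$$
The triangle inequality gives
$$R+\|\delta_1\|+\sum_{i=1}^Mp_i\le Q.\tag{3}$$
The parameters were chosen so that
$$\eta=\varepsilon\lambda s\sqrt\beta,\qquad s\le R.\tag{4}$$

The function $n$ has gradient $v$ and Hessian $(I-vv^\top)/n$, whose eigenvalues lie in $[0,1/s]$. Hence $n$ is $1$-Lipschitz and $v$ is $(1/s)$-Lipschitz.

**Lemma 3.2 (First moment).** $\displaystyle\sum_{i=1}^Mx_i\le2\varepsilon M+\frac Q\eta.$

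*Proof.* The vector $\delta_{i+1}$ is within $\varepsilon\eta+p_i$ of $\delta_i-\eta g_i$. By the Lipschitz and Hessian bounds,
$$n(\delta_{i+1})\le n(\delta_i)-\eta x_i+\frac{\eta^2\|g_i\|^2}{2s}+\varepsilon\eta+p_i.$$
By Lemma 2.1 and (4),
$$\frac{\eta\|g_i\|^2}{2s}\le\frac{\varepsilon\lambda}{2\sqrt\beta}\le\varepsilon.$$
Thus $\eta x_i\le n(\delta_i)-n(\delta_{i+1})+2\varepsilon\eta+p_i$. Sum over $i$, and use $n(\delta_1)\le R+\|\delta_1\|$ together with (3). $\square$

**Lemma 3.3 (Second moment).** $\displaystyle\sum_{i=1}^Mx_i^2\le(\nu+8\varepsilon)M+\frac Q\eta.$

*Proof.* Let $U_i=v_iv_i^\top$, which lies in $\mathcal W$, and let $\Phi_i=\|W_i-U_i\|_F^2$. Let $W_i'$ be the exact projection of $W_i+\lambda g_ig_i^\top$ onto $\mathcal W$. Projecting onto a convex set does not increase the distance to any of its points. With Lemma 2.1, this gives
$$\begin{aligned}\|W_i'-U_i\|_F^2&\le\Phi_i-2\lambda\big(x_i^2-g_i^\top W_ig_i\big)+\lambda^2\|g_i\|^4\\&\le\Phi_i-2\lambda(x_i^2-\nu)+\varepsilon\lambda.\end{aligned}\tag{5}$$

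Next we bound the movement of the comparator. By (4),
$$\|\delta_{i+1}-\delta_i\|\le\frac\eta{\sqrt\beta}+\varepsilon\eta+p_i\le2\varepsilon\lambda s+p_i.$$
Since $\|v_i\|,\|v_{i+1}\|\le1$ and $v$ is $(1/s)$-Lipschitz,
$$\|U_{i+1}-U_i\|_F\le2\|v_{i+1}-v_i\|\le4\varepsilon\lambda+\frac{2p_i}s.$$
Matrices in $\mathcal W$ have Frobenius norm at most $1$ and nonnegative inner products, so $\mathcal W$ has diameter at most $\sqrt2$. Factoring a difference of squares,
$$\begin{aligned}\Phi_{i+1}-\|W_i'-U_i\|_F^2&\le2\sqrt2\,\big(\|W_{i+1}-W_i'\|_F+\|U_{i+1}-U_i\|_F\big)\\&\le15\varepsilon\lambda+\frac{6p_i}s.\end{aligned}\tag{6}$$

Add (5) and (6) and sum over $i$. Since $W_1=0$, we have $\Phi_1\le1$, and therefore
$$\sum_ix_i^2\le(\nu+8\varepsilon)M+\frac1{2\lambda}+\frac3{\lambda s}\sum_ip_i.$$
By (4), $1/(2\lambda)\le R/\eta$ and $3/(\lambda s)\le1/\eta$. The lemma follows from (3). $\square$

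### 3.1 Completing the Proof of Theorem 1.3

The volume bound is Lemma 3.1. For the mistake bound we may assume $M\ge L$.

At least $M-L$ mistakes are inliers for the center of their day. Each of them has $x_i\ge1-\varepsilon$ by Lemma 2.1. Hence
$$\sum_i(x_i+\nu)^2\ge(M-L)(1+\nu-\varepsilon)^2\ge(M-L)(1+\nu)^2-2\varepsilon(1+\nu)M.$$
On the other hand, Lemmas 3.2 and 3.3 give
$$\begin{aligned}\sum_i(x_i+\nu)^2&\le\big(\nu+8\varepsilon+4\varepsilon\nu+\nu^2\big)M+(1+2\nu)\frac Q\eta\\&\le(1+\nu)\Big[(\nu+8\varepsilon)M+\frac{2Q}\eta\Big].\end{aligned}$$
Combining the two bounds and dividing by $1+\nu$,
$$(1-10\varepsilon)M\le(1+\nu)L+\frac{2Q}\eta.$$
We have $1+\nu\le(1+1/\theta)/(1-\varepsilon)$. For $\varepsilon\le1/20$,
$$\frac1{(1-\varepsilon)(1-10\varepsilon)}\le\frac1{1-11\varepsilon}\le1+25\varepsilon,\qquad\frac2{1-10\varepsilon}\le4.$$
Substituting $\eta=\varepsilon^{11/2}R/d^3$ proves the theorem. $\square$

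## 4 Competing with the Best Ball in Hindsight

Let $B^\star=B(c^\star,R^\star)$ be an optimal ball for the whole sequence. We first locate its center coarsely, using a standard majority argument (see, e.g., Hsu and Sabato, 2016). Points are counted with multiplicity.

**Lemma 4.1 (Coarse center).** *For each $a\in\{y_1,\dots,y_{2L+1}\}$, let $h(a)$ be the smallest radius for which the ball around $a$ contains $L+1$ of these points. Any minimizer $a$ of $h$ satisfies $\|a-c^\star\|\le3R^\star$.*

*Proof.* At least $L+1$ of the points lie in $B^\star$, and each of those has $h\le2R^\star$. So a minimizer has $h(a)\le2R^\star$. The ball $B(a,h(a))$ contains $L+1$ points, at most $L$ of which lie outside $B^\star$. It therefore contains a point of $B^\star$, and the triangle inequality finishes the proof. $\square$

> **Algorithm** Search_Radius
>
> **Input:** outlier budget $L$, minimum radius $r$, ratio $\mu\ge2$.
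>
> 1. Play $B(0,r)$ on the first $2L+1$ days. Compute the point $a$ of Lemma 4.1.
> 2. Choose a rational $\rho\in[\mu^{1/(4d)},\mu^{1/(2d)}]$, and set $M_0=9L+3\cdot10^8d^3$.
> 3. For $j=0,1,2,\dots$, run a fresh copy of Track_Ellipsoid with
>    $$R=R_j:=r\rho^j,\qquad\theta=\tfrac13,\qquad\varepsilon=\tfrac1{20},\qquad m_0=a,$$
>    until it has made $M_0+1$ mistakes.

*Proof of Theorem 1.1.* The sets played in step 1 have volume $V(r)\le\mathrm{OPT}$. If $T\le2L+1$, there is nothing more to prove.

Let $j^\star$ be the smallest index with $R_{j^\star}\ge\max\{R^\star,r\}$. Since $R^\star\le1$, we have $j^\star\le\lceil4\Lambda\rceil$. Minimality of $j^\star$ and $\rho^d\le\sqrt\mu$ give
$$V(R_{j^\star})\le\sqrt\mu\cdot\mathrm{OPT}.$$

Suppose run $j^\star$ is reached. Apply Theorem 1.3 to it with every comparison center equal to $c^\star$. At most $L$ of its points lie outside $B(c^\star,R_{j^\star})$, and Lemma 4.1 gives $Q\le4R_{j^\star}$. So this run makes at most
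$$\frac94\cdot4L+16\cdot20^{11/2}d^3\le M_0$$
mistakes, and no later run is started.

It follows that every set played in step 3 has volume at most
$$\Big(\frac23\cdot\frac{19}{20}\Big)^{-1/2}V(R_{j^\star})\le\sqrt2\,\sqrt\mu\cdot\mathrm{OPT}\le\mu\cdot\mathrm{OPT}.$$
The total number of mistakes is at most
$$2L+1+(j^\star+1)(M_0+1)=O\big((1+\Lambda)(L+d^3)\big).$$
Step 1 takes polynomial time, and so does each day of step 3. $\square$

### 4.1 A Matching Lower Bound

*Proof of Theorem 1.2.* Let $J=\lfloor d\log(1/r)/\log(2\mu)\rfloor$. For $0\le j\le J$, let $B_j=B(0,r(2\mu)^{j/d})$. These balls lie in $B(0,1)$.

Form a random sequence from $J$ blocks of $L+1$ days. The points of block $j$ are independent and uniform in $B_j$. Truncate the sequence, or pad it with the origin, so that it has length $T$.

Consider a day $t$ in block $j$, and condition on $y_1,\dots,y_{t-1}$. At most $L$ of these points lie outside $B_{j-1}$. If all remaining points were the origin, we would have $\mathrm{OPT}\le\operatorname{vol}(B_{j-1})$. The distribution of $S_t$ depends only on the past, so
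$$\mathbb{E}\big[\operatorname{vol}(S_t)\mid y_1,\dots,y_{t-1}\big]\le\mu\operatorname{vol}(B_{j-1})=\tfrac12\operatorname{vol}(B_j).$$
The point $y_t$ is uniform in $B_j$ and independent of $S_t$, so it is missed with probability at least $1/2$. There are $\min\{T,(L+1)J\}$ such days. Some realization of the sequence attains the resulting expectation. $\square$

## 5 Hardness of Proper Prediction

We reduce from hypergraph vertex cover. The construction follows the usual encoding of covering problems by linear inequalities (Arora et al., 1997). We use the following result.

**Theorem 5.1 (Dinur et al., 2005).** *For every integer $q\ge3$ and every $\xi>0$, it is NP-hard to approximate minimum vertex cover in $q$-uniform hypergraphs within a factor $q-1-\xi$.*

Fix $\mu,C,p$ as in Theorem 1.4. Let $K=\lceil16C\rceil$, and let $q\ge K+2$ be a perfect square. Given a nonempty $q$-uniform hypergraph $H$ on $n$ vertices, set
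$$N=2q^3n,\qquad r=1-\frac1N,\qquad d=(\lfloor\ln\mu\rfloor+1)N.$$
Then $d\ge n$ and $\mu r^d\le\mu e^{-d/N}<1$. In particular, **every ball of volume at most $\mu V(r)$ has radius less than $1$.** Also,
$$\Lambda\le\frac N{N-1}\Big(1+\frac1{\ln\mu}\Big)\le3.$$

Let $e_1,\dots,e_d$ be the standard basis. Let $Z$ consist of the rational unit vectors
$$z_i=-e_i\quad\text{for each vertex }i,\qquad z_f=\frac1{\sqrt q}\sum_{i\in f}e_i\quad\text{for each edge }f.$$

**Lemma 5.2.**

(a) *If $H$ has a vertex cover of size $\tau$, then some ball of radius $r$ misses at most $\tau$ points of $Z$.*

(b) *Given a ball of radius less than $1$ that misses $\ell$ points of $Z$, one can efficiently find a vertex cover of size at most $\ell$.*

*Proof.* (a) Let $S$ be the cover. Define $w\in\mathbb{R}^d$ by $w_i=q$ for $i\in S$, by $w_i=-1$ for the other vertices, and by $0$ in the remaining coordinates. Then $\|w\|\le q\sqrt n$, and
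$$\langle w,z_i\rangle=1\quad(i\notin S),\qquad\langle w,z_f\rangle\ge\frac1{\sqrt q}\quad\text{for every edge }f.$$
Each of these points $z$ satisfies $\langle z,w/\|w\|\rangle\ge\kappa$, where $\kappa=(q^3n)^{-1/2}$. Hence
$$\Big\|z-\frac{\kappa w}{\|w\|}\Big\|^2\le1-\kappa^2=1-\frac2N\le r^2.$$

(b) Let the ball be $B(c,\sigma)$ with $\sigma<1$. Every unit vector $z$ in it satisfies
$$2\langle z,c\rangle\ge1+\|c\|^2-\sigma^2>0.$$
For each edge $f$ we have $\sqrt q\,z_f+\sum_{i\in f}z_i=0$. So the ball must miss $z_f$ or some $z_i$ with $i\in f$. Take every vertex whose point is missed, together with one vertex from every edge whose point is missed. This is a cover of size at most $\ell$. $\square$

*Proof of Theorem 1.4.* Suppose the predictor exists. Set
$$T=\lceil16C(n+p(d))\rceil,\qquad L=\lfloor T/K\rfloor+n.$$
For each guess $\tau\in\{1,\dots,n\}$, simulate the predictor for up to $T$ days as follows.

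- If it plays a ball of radius at least $1$, abandon the guess.
- If it plays a ball of radius less than $1$ that misses fewer than $K\tau$ points of $Z$, record the cover from Lemma 5.2(b) and stop.
- Otherwise, reveal a missed point of $Z$ that has so far been revealed the fewest times among the missed points.

Consider the guess $\tau$ equal to the minimum cover size. Suppose a point is revealed after having been revealed $b$ times already. Then at least $K\tau$ points have each been revealed at least $b$ times, so $b\le T/(K\tau)$. Thus every point is revealed at most $T/(K\tau)+1$ times.

The ball of Lemma 5.2(a) therefore misses at most $T/K+\tau$ of the revealed points, and this integer count is at most $L$. Every prefix of the simulation can be completed, using points of $Z$ inside that ball, to a sequence with $\mathrm{OPT}=V(r)$. By competitiveness, every ball played has radius less than $1$. So this guess is not abandoned.

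If the simulation never stopped, all $T$ days would be mistakes. The assumed mistake bound would then give
$$T\le4C(L+p(d))\le4C\Big(\frac TK+n+p(d)\Big)\le\frac T2,$$
a contradiction. So the simulation records a cover of size less than $K\tau$.

Returning the smallest cover recorded over all guesses is a polynomial-time $K$-approximation. Since $K\le q-2$, Theorem 5.1 implies $\mathrm P=\mathrm{NP}$. $\square$
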